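\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,fullpage}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\mfd}{mfd}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Hilbert functions of closed points and the degree of irrationality of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper gives a short proof of a theorem of Levinson, Stapleton, and Ullery \cite{LSU}: on a smooth divisor $X\subset Y$ of large degree, the maps of least degree to projective space are restrictions of maps defined on $Y$.

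Let $Y$ be a smooth complex projective variety of dimension $n+1\ge 2$. The \textit{degree of irrationality} $\irr(X)$ of an $n$-dimensional variety $X$ is the least degree of a dominant rational map $X\dra\P^n$. By a \textit{fibration} of $Y$ we mean a dominant rational map $\psi\colon Y\dra \P^n$. The closure $C_\psi$ of its general fiber is a curve, possibly reducible. For an ample divisor $A$, the \textit{$A$-degree} of $\psi$ and the \textit{minimal fibering degree} of $(Y,A)$ are
\[
\deg_A(\psi):=A\cdot C_\psi,\qquad \mfd(Y,A):=\min_\psi\ \deg_A(\psi).
\]

\begin{maintheorem}[{\cite[Thm.~A]{LSU}}]\label{thmA}
Let $A$ be an ample divisor and $E$ an effective divisor on $Y$. There is a number $d_0=d_0(Y,A,E)$ such that the following hold for all $d\ge d_0$ and all smooth $X\in|dA+E|$.
\begin{enumerate}
\item Every map $\phi\colon X\dra\P^n$ of degree $\irr(X)$ is the restriction of a fibration $\psi\colon Y\dra \P^n$ with $\deg_A(\psi)=\mfd(Y,A)$.
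\item We have
\[
\irr(X)=d\cdot\mfd(Y,A)+O(1),
\]
and $\irr(X)\le d\cdot \mfd(Y,A)$ when $E=0$.
\item Suppose that each fibration of minimal $A$-degree becomes a morphism after composition with a birational automorphism of $\P^n$. Then $\irr(X)=\mfd(Y,X)$.
\end{enumerate}
\end{maintheorem}

The proof in \cite{LSU} builds on work about hypersurfaces in projective space \cite{BCD,BDELU} (see \cite{CM} for a survey). A general fiber of $\phi$ satisfies a Cayley--Bacharach condition, and the main difficulty is to deduce that it lies on a curve of small degree. This is supplied by a theorem of Banerjee \cite{Banerjee}. Banerjee starts from the planar case, due to Lopez and Pirola \cite[Lem.~2.5]{LP}, and inducts on the ambient dimension by intersecting cones. The induction uses uniform bounds on the regularity, genus, and singularities of curves, together with Riemann--Roch. After that, one must still show that the curve is unique, that it lies in $Y$, and that each of its components carries many points of the fiber.

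We avoid all of these steps by treating the generic fiber of $\phi$ as \textit{one closed point} over the field $\CC(\P^n)$. The Hilbert function $h_P$ of a closed point $P$ satisfies
\begin{equation}\label{eqn:super}
h_P(a+b+1)\ge h_P(a)+h_P(b)\quad\text{whenever}\quad h_P(a+b)<\deg P,\tag{$*$}
\end{equation}
by a few lines of linear algebra in the residue field. With B\'ezout's theorem, this produces the curve directly inside $Y$.

\begin{maintheorem}\label{thmB}
Let $K$ be a field of characteristic zero and $Y\subset\P^N_K$ an integral closed subscheme of dimension $n+1\ge2$. Let $\lambda$ and $r>4\lambda$ be positive integers. If $P\in Y$ is a closed point with
\[
h_P(r)<\deg P\le\lambda r,
\]
then $P$ lies on an integral curve $C\subset Y$ whose degree $f$ satisfies
\[
f\le(4\lambda)^n\deg Y\qquad\text{and}\qquad \deg P\ge fr-f^3.
\]
\end{maintheorem}

Inequality \eqref{eqn:super} comes from additive combinatorics. It is an instance of the linear form of an inequality for triple products studied by Eliahou and Lecouvey \cite{EL}, following Olson. We prove it with the linear Dyson transform of Hou, Leung, and Xiang \cite{HLX}. Li and Liu \cite{LL} recently used a related Kneser-type theorem to control the linear span and Hilbert function of a minimal Cayley--Bacharach set. Our contribution is the route from \eqref{eqn:super} to Theorem~\ref{thmA} through Theorem~\ref{thmB}. The trace argument in Lemma~\ref{trace} is standard (it goes back to Mumford; see \cite{LP,BCD,BDELU}). The final step, in which $X$ is pulled back to a family of curves and pushed forward again, is that of \cite[\S3]{LSU}; it shortens because our family is irreducible from the outset.

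No result of the papers above is assumed. Beyond elementary projective geometry, we use the Hilbert scheme, the projection formula, and the fact that the trace of a holomorphic form is holomorphic. Section~1 proves \eqref{eqn:super} and Theorem~\ref{thmB}. Section~2 deduces Theorem~\ref{thmA}, with an explicit $d_0$.

\section{Hilbert functions of closed points and the curves through them}

In this section $K$ is any field of characteristic zero. Integral $K$-schemes need not be geometrically irreducible. For a closed subscheme $Z\subset\P^N_K$, let $h_Z(t)$ be the dimension of the space of degree $t$ forms modulo those vanishing on $Z$. The degree of a closed point $P$ is $[K(P):K]$.

\begin{lemma}\label{growth}
Let $P\in\P^N_K$ be a closed point and let $a,b\ge0$. If $h_P(a+b)<\deg P$, then
\[
h_P(a+b+1)\ge h_P(a)+h_P(b).
\]
In particular (taking $b=0$), $h_P$ increases strictly until it reaches its maximum $\deg P$.
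\end{lemma}

\begin{proof}
Let $L=K(P)$. For $K$-subspaces $U,W\subset L$, write $UW$ for the span of all products. Choose an affine chart containing $P$, and let $V_t\subset L$ be the space of values at $P$ of polynomials of degree at most $t$. Then
\[
\dim V_t=h_P(t),\qquad V_aV_b=V_{a+b},\qquad \textstyle\bigcup_tV_t=L.
\]
Consider the pairs of subspaces $(U,W)$ such that
\[
1\in U\cap W,\qquad UW\subset V_{a+b},\qquad \dim U+\dim W=h_P(a)+h_P(b).
\]
One such pair is $(V_a,V_b)$. Choose one with $\dim W$ minimal. For any nonzero $u\in U$, the pair
\[
(U+uW,\ W\cap u^{-1}U)
\]
satisfies the same three conditions. (For the third, note that multiplication by $u$ identifies $W\cap u^{-1}U$ with $uW\cap U$.) Minimality gives $uW\subset U$. Hence $U$ is a vector space over the field $F=K[W]\subset L$.

As $U\subset V_{a+b}\ne L$ and $1\in U$, the space $U$ is not stable under multiplication by $V_1$. So $UV_1/U$ is a nonzero $F$-vector space, and counting dimensions over $K$ gives
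\[
h_P(a+b+1)\ge\dim UV_1\ge\dim U+\dim F\ge \dim U+\dim W.\qedhere
\]
\end{proof}

We compare $h_P$ with two familiar lower bounds.

\begin{lemma}\label{lower}
Let $Z\subset\P^N_K$ be an integral closed subscheme, where $N\ge 2$, and let $t\ge0$.
\begin{enumerate}
\item If $\dim Z\ge2$, then $h_Z(t)\ge\binom{t+2}{2}$.
\item If $Z$ is a curve of degree $f$, then $h_Z(t)\ge f(t+1)-f^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to $\overline K$, which preserves $h_Z$ and leaves $Z$ reduced. The homogeneous coordinate ring of $Z$ contains that of its image under a general projection to $\P^2$. In (1) the image is dense. In (2) it is a reduced plane curve of degree $f$, whose Hilbert function is $\sum_{j=0}^t\min(j+1,f)\ge f(t+1)-f^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Set $\delta=\deg P$, $k=4\lambda$, and $q=\lfloor r/(k+1)\rfloor$. Since $r\ge k+1$, we have $q\ge r/(2k+2)$. Lemma~\ref{growth} applies whenever $a+b\le r$, so by induction
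\[
h_P\big(j(k+1)-1\big)\ge j\cdot h_P(k)\qquad\text{for }1\le j\le q.
\]
Taking $j=q$ gives
\[
h_P(k)\le\frac{\delta}{q}\le2\lambda(k+1)<\binom{k+2}{2}.
\]
Let $Z$ be any integral closed subscheme of dimension at least $2$ containing $P$. By Lemma~\ref{lower}(1), some form of degree $k$ vanishes at $P$ but not on $Z$. Its zero locus in $Z$ has a component through $P$, of dimension $\dim Z-1$ and degree at most $k\deg Z$. Starting from $Y$ and cutting $n$ times, we reach an integral curve $C\subset Y$ through $P$ of degree $f\le k^n\deg Y$.

Now choose $t\ge 0$ with $tf<\delta\le(t+1)f$. As $C$ is integral, B\'ezout's theorem shows that every form of degree $t$ vanishing at $P$ vanishes on $C$. So by Lemma~\ref{lower}(2),
\[
h_P(t)=h_C(t)\ge\delta-f^2.
\]
Since $h_P$ increases strictly until it reaches $\delta$, we get $h_P(t+f^2)=\delta$. Thus $r<t+f^2$, and $fr<\delta+f^3$.
\end{proof}

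\section{Extending low degree maps from high degree divisors}

Here we prove Theorem~\ref{thmA}. There are three steps:
\begin{itemize}
\item holomorphic forms on $X$ rule out correspondences of small degree with ruled varieties (Lemmas~\ref{trace} and~\ref{family});
\item restricting a fibration to $X$ bounds $\irr(X)$ from above (Lemma~\ref{upper});
\item Theorem~\ref{thmB} then puts the generic fiber of $\phi$ on a curve, and the first step forces this curve to be the generic fiber of a fibration.
\end{itemize}

\medskip
\noindent\textbf{Assumptions.} Fix $m>0$ such that $H=mA$ is very ample, and use $H$ to embed $Y\subset\P^N$. Fix an integer $c>0$ such that
\[
\mathcal{O}_Y(cH+E'),\qquad \mathcal{O}_Y(cH-E'),\qquad \omega_Y(cH+E')
\]
are globally generated for each of the divisors $E'=E+sA$ with $0\le s<m$. Set
\[
e:=\mfd(Y,H)=m\cdot\mfd(Y,A),\qquad M:=(8e)^n\deg Y,\qquad r:=\lfloor d/m\rfloor-c.
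\]
Our only requirement on $d$ is
\begin{equation}\label{eqn:large}
r>M^3+2cM.
\end{equation}
Let $X\in|dA+E|$ be smooth. Then $X\sim(r+c)H+E'$ for one of the $E'$ above. So $X$ is ample, hence irreducible, and $\omega_X(-rH)$ has a nonzero section by adjunction. Also, every curve $C$ on $Y$, over any extension field of $\CC$, satisfies
\begin{equation}\label{eqn:compare}
r\deg C\le X\cdot C\le(r+2c)\deg C.
\end{equation}

\begin{lemma}\label{trace}
Let $T$ be an $n$-dimensional variety birational to a product $S\times\P^1$, and let $K=\CC(T)$.
\begin{enumerate}
\item If a closed point $P\in X_K$ lies over the generic point of $X$, then $h_P(r)<\deg P$.
\item If an $n$-dimensional variety $D$ dominates $X$, then every dominant map $D\dra T$ has degree greater than $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $T$ smooth and projective, so that $H^0(T,\omega_T)=0$. For (1), let $Z$ be a smooth projective model of the field $L=K(P)$ with morphisms to $X$ and $T$. Both are dominant and generically finite. Fix a nonzero section $\sigma$ of $\omega_X(-rH)$, a coordinate $x_0$ not vanishing identically on $X$, and a nonzero rational $n$-form $\eta$ on $T$. On $Z$ we can write $x_0^r\sigma=u\eta$ with $u\in L^\times$. For each degree $r$ form $G$ with complex coefficients, $G\sigma$ is a holomorphic $n$-form on $Z$. Its trace is holomorphic on $T$, hence zero:
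\[
\Tr_{L/K}\big(u\cdot G/x_0^r\big)\,\eta=0.
\]
The functional $v\mapsto\Tr_{L/K}(uv)$ is nonzero, so the elements $G/x_0^r$ do not span $L$ over $K$. This proves (1).

For (2), the generic point of $D$ maps to a closed point $P\in X_K$ as in (1). By (1) and Lemma~\ref{growth}, $[\CC(D):K]\ge\deg P>h_P(r)>r$.
\end{proof}

From now on $K=\CC(\P^n)$. An integral curve $C\subset Y_K$ defines a rational map $\P^n\dra\Hilb(Y)$. Let $B$ be the closure of its graph, a projective variety which we identify birationally with $\P^n$. Pulling back the universal subscheme gives \textit{the family of $C$}:
\[
\begin{tikzcd}
\Cc\arrow[r,"p"]\arrow[d,swap,"\pi"] & Y\\
B. &
\end{tikzcd}
\]
Here $\Cc\subset Y\times B$ is flat over $B$ with integral generic fiber $C$. So $\Cc$ is integral of dimension $n+1$, and every fiber of $\pi$ has dimension one and degree $\deg C$.

\begin{lemma}\label{family}
Suppose $\deg C\le r$.
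\begin{enumerate}
\item Every $n$-dimensional subvariety $D\subset\Cc$ with $p(D)=X$ dominates $B$, with degree greater than $r$.
\item $p(\Cc)\ne X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that $S=\pi(D)$ is not $B$. Then $\dim S=n-1$, and the general fiber of $D\to S$ is a curve of degree at most $r$. A ratio of two general linear forms gives a dominant map $D\dra S\times\P^1$ of degree at most $r$, contradicting Lemma~\ref{trace}(2). So $D$ dominates the rational variety $B$, and the same lemma bounds the degree.

For (2), suppose $p(\Cc)=X$. Each fiber of $\Cc\to X$ has positive dimension and embeds in $B$, so it meets a fixed hyperplane section $B'\subsetneq B$. Then some component of the divisor $\pi^{-1}(B')$ maps onto $X$, contradicting (1).
\end{proof}

\begin{lemma}\label{upper}
We have $\irr(X)\le\mfd(Y,X)\le(r+2c)e\le 2er$.
\end{lemma}

\begin{proof}
The last two inequalities follow from \eqref{eqn:compare} and \eqref{eqn:large}. Choose a fibration $\psi$ with $\deg_X(\psi)=\mfd(Y,X)$, and let $C\subset Y_K$ be the closure of its generic fiber. Then $\deg C\le2e\le r$ by \eqref{eqn:compare} and \eqref{eqn:large}. In the family of $C$, the map $p$ is birational and $\psi=\pi\circ p^{-1}$. Lemma~\ref{family}(1), applied to the strict transform of $X$, shows that $\psi|_X$ is dominant. Its general fiber lies in the finite set $X\cap C_\psi$, so its degree is at most $\deg_X(\psi)$.
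\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\phi\colon X\dra\P^n$ have degree $\delta=\irr(X)$. Its generic fiber is a closed point $P\in X_K$ of degree $\delta$, lying over the generic point of $X$. Lemmas~\ref{trace}(1) and~\ref{upper} give $h_P(r)<\delta\le2er$, and $r>M\ge 8e$. So Theorem~\ref{thmB} applies with $\lambda=2e$. It gives an integral curve $C\subset Y_K$ through $P$ of degree $f\le M<r$, with
\begin{equation}\label{eqn:delta}
\delta\ge fr-f^3.
\end{equation}

Let $\Cc$ be the family of $C$, and let $\Xbar\subset\Cc$ be the closure of $P$. This is the graph of $\phi$, so $p$ maps it birationally onto $X$. Thus $p(\Cc)\supset X$, and $p(\Cc)=Y$ by Lemma~\ref{family}(2). We can therefore write
\[
[p^*X]=[\Xbar]+R
\]
with $R$ an effective $n$-cycle on $\Cc$ (which a priori might contain $\Xbar$). Restrict this to the generic fiber $C$. By \eqref{eqn:compare}, \eqref{eqn:delta}, and \eqref{eqn:large}, the degree of $R$ over $B$ is
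\[
X\cdot C-\delta\ \le\ (r+2c)f-(fr-f^3)\ =\ 2cf+f^3\ <\ r.
\]
By Lemma~\ref{family}(1), no component of $R$ maps onto $X$. Hence $p_*R=0$, and the projection formula gives an equality of cycles
\[
\deg(p)\,[X]=p_*[p^*X]=p_*[\Xbar]=[X].
\]
So $p$ is birational, and $\psi:=\pi\circ p^{-1}$ is a fibration of $H$-degree $f$. As $Y$ is smooth, $p$ is an isomorphism over the generic point of $X$. Therefore $\Xbar$ is the strict transform of $X$, which means that $\psi|_X=\phi$.

We have $f\ge e$ by the definition of $e$. On the other hand, \eqref{eqn:delta} and Lemma~\ref{upper} give
\[
(f-e)r\le f^3+2ce<r.
\]
Thus $f=e$, which proves (1). The same two bounds now read
\begin{equation}\label{eqn:final}
er-e^3\le\irr(X)\le er+2ce.
\end{equation}
Since $er$ differs from $d\cdot\mfd(Y,A)=ed/m$ by at most $(c+1)e$, this is the estimate in (2). When $E=0$, Lemma~\ref{upper} gives $\irr(X)\le\mfd(Y,dA)=d\cdot\mfd(Y,A)$.

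For (3), compose $\phi$ and $\psi$ with a birational automorphism of $\P^n$ that makes $\psi$ a morphism. The fibers of $\phi$ are then the full intersections of $X$ with the fibers of $\psi$. So $\irr(X)=\deg_X(\psi)\ge\mfd(Y,X)$, and Lemma~\ref{upper} gives the opposite inequality.
\end{proof}

\begin{remark}
A general linear projection shows that $e\le\deg Y$. So the threshold \eqref{eqn:large} and the error terms in \eqref{eqn:final} are bounded explicitly in terms of $n$, $\deg Y$, and $c$. The proof never uses that $E$ is effective.
\end{remark}

\begin{remark}
To construct $\psi$ we only needed a linear bound on $\deg\phi$. Given any positive integer $\lambda$, take $M=(4\lambda)^n\deg Y$ in \eqref{eqn:large}. The same argument shows that every dominant map $X\dra\P^n$ of degree at most $\lambda r$ is the restriction of a fibration of $H$-degree at most $M$.
\end{remark}

\end{document}
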